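# Sharp curvature thresholds for translating solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nonflat complete translating soliton whose curvature tends to zero has, up to a constant factor, at least as much curvature in every large annulus as the bowl soliton. This holds in every dimension $m\ge2$ and every codimension, with no assumption on topology, area growth or properness. Consequently a complete translator with $A\in L^p$, $m\le p\le m+1$, is a plane, and the exponent $m+1$ is optimal. For $m\ge3$, a proper translator with $\limsup|X||A|^2<\frac12$ is a plane, and the constant $\frac12$ is optimal.

## 1. Introduction

A *translator* is a smooth immersion $X:\Sigma^m\to\mathbb R^N$ with $H=T^\perp$, where $T$ is a fixed unit vector. Throughout, $m\ge2$, and $\Sigma$ is connected and without boundary. We write $A$ for the second fundamental form. "At infinity" means outside large compact subsets of $\Sigma$.

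### Known results

Khan [K] and Lynch–Tinaglia [LT] studied embedded translators in $\mathbb R^3$ with $A\in L^2$, and [LT] shows that they are planes. Neves–Tian [NT] proved rigidity for a class of Lagrangian translators in $\mathbb C^2$ with finite first Betti number and $H\in L^2$.

Han–Li–Sun–Zhou [HLSZ, Theorem 1.1] proved that a properly immersed translating surface in $\mathbb R^4$ is a plane if

1. it has quadratic area growth;
2. it has finite genus;
3. $\liminf_{R\to\infty}\int_{\Sigma\cap(B_{4R}\setminus B_{R/2})}|A|^2=0$;
4. $\int_{\Sigma\cap B_1(x)}|A|^2\to0$ as $|x|\to\infty$.

They deduced that complete translating surfaces in $\mathbb R^4$ with $A\in L^2$ are planes. Y. Han [Ha] extended this consequence to all dimensions and codimensions: a complete translator with $A\in L^m$ is a plane.

### New results

Let $\rho$ be the intrinsic distance from a point of $\Sigma$. If $X$ is proper, we also allow $\rho=|X|$.

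**Theorem 1.** *Let $\Sigma^m\to\mathbb R^N$ be a complete translator with $|A|\to0$ at infinity. Suppose that, for some $\lambda>1$ and some $p\in[m-1,\infty]$,*
$$\liminf_{R\to\infty}\;R^{\frac12-\frac{m+1}{2p}}\,\|A\|_{L^p(\{R\le\rho\le\lambda R\})}=0. \tag{1}$$
*Then $\Sigma$ is a plane.*

**Corollary 2.** *A complete translator with $\int_\Sigma|A|^p<\infty$ for some $p\in[m,m+1]$ is a plane.*

The case $p=m$ is the theorem of [Ha]. Each of these hypotheses makes $A$ bounded (Lemma 6), so the case $p=m+1$ contains all the others.

**Corollary 3.** *A complete translating surface in $\mathbb R^N$ is a plane in each of the following cases.*

(a) *It is proper, satisfies condition 4 above, and*
$$\liminf_{R\to\infty}R^{-1/2}\int_{\Sigma\cap(B_{4R}\setminus B_{R/2})}|A|^2=0.$$

(b) *$H\to0$ at infinity, and (1) holds with $H$ in place of $A$.*

(c) *$A$ is bounded and $H\in L^p$ for some $0<p\le3$.*

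Part (a) removes conditions 1 and 2 and the restriction on codimension from [HLSZ, Theorem 1.1]. It also weakens $o(1)$ in condition 3 to the optimal $o(\sqrt R)$.

**Theorem 4.** *Let $m\ge3$. A properly immersed translator $\Sigma^m\to\mathbb R^N$ with $\limsup_{|X|\to\infty}|X||A|^2<\frac12$ is a plane.*

### Sharpness

The bowl soliton in $\mathbb R^{m+1}$ is a radial graph asymptotic to $|y|^2/(2(m-1))$; see [CSS]. It satisfies $|X||A|^2\to\frac12$, and its volume in $\{R\le|X|\le\lambda R\}$ is comparable to $R^{(m+1)/2}$. So the quantity in (1) stays bounded for every $p$, and $A\in L^p$ for every $p>m+1$. Hence the rates in Theorem 1 and Corollary 3, the exponents $m+1$ and $3$, and the constant $\frac12$ are all optimal.

Theorem 4 fails for $m=2$, $N\ge4$, whatever positive constant replaces $\frac12$. Indeed, the Joyce–Lee–Tsui translators [JLT] depend on a parameter $a>0$. In the coordinates of [HLSZ, §5], with $z=x^2+y^2+1/a$, they satisfy
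$$|A|^2=\frac{3+(z+1)^2}{az^3e^{y^2}},\qquad |X|\sim z/2.$$
Thus $\limsup|X||A|^2=1/(2a)$, which can be any positive number.

### Method and credits

The assumption $A\in L^m$ gives a decay rate that is integrable along horizontal slices, and this rate underlies [Ha]. Hypothesis (1) gives no such rate, and it concerns only a sequence of annuli. We use four maximum principles instead. They control the curvature in those annuli, the curvature outside a cone around $-T$, the distance to a finite union of planes, and finally the Gauss map.

The concluding flux argument goes back to [NT] and is used in [LT, Z, HLSZ, Ha]; see [MR] for a related approach through calibrations. The residence-time estimate in Lemma 5 appears in [Ha], as do the counting and convexity arguments for level sets in Step 2 of Section 5.

## 2. Preliminaries

Let $d$ be the intrinsic distance and $B(x,r)$ the closed intrinsic ball. Put
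$$s=\langle X,T\rangle,\qquad y=X-sT,\qquad V=\nabla s=T-H,\qquad L=\Delta+\nabla_V .$$
Since $|V|\le1$, the flow $\varphi_t$ of $V$ is complete. The translator equation gives
$$|V|^2=1-|H|^2,\quad \nabla^2s=\langle H,A\rangle,\quad \operatorname{div}V=|H|^2,\quad Ls=1,\quad \nabla^\perp H=-A(V,\cdot). \tag{2}$$
For a function $f$ on $\mathbb R^N$ we have $Lf=\operatorname{tr}_{T\Sigma}D^2f+D_Tf$.

Differentiating the last identity in (2) and using the Codazzi equation gives
$$\nabla_VA=-\nabla^2H-A(\nabla_\cdot V,\cdot),\qquad LH=-\sum_{i,j}\langle H,A_{ij}\rangle A_{ij}. \tag{3}$$
The Simons inequality $L|A|^2\ge2|\nabla|A||^2-3|A|^4$ (see [X]) and (3) imply
$$L|A|\ge-\tfrac32|A|^3,\qquad L|H|\ge-|A|^2|H|. \tag{4}$$
These hold weakly on $\Sigma$, and classically away from the zeros of $A$ and $H$ respectively.

Let $G$ be the Gauss map into the Grassmannian of unoriented $m$-planes, so that $|dG|=|A|$. Its tension field is $\nabla^\perp H$ [RV], which equals $-dG(V)$ by (2). Hence $L(f\circ G)\ge0$ wherever $f$ is smooth and convex. Given a finite set $\mathcal P$ of planes, there is therefore a small $\theta=\theta(\mathcal P)>0$ such that
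$$u:=\operatorname{dist}(G,\mathcal P)\ \text{ is smooth and satisfies }\ Lu\ge0\ \text{ on }\{0<u<\theta\}. \tag{5}$$
We take $\theta$ so small that the $\theta$-balls about the points of $\mathcal P$ are disjoint.

If $A$ is bounded, the Omori–Yau principle [Y] applies: every smooth function $F$ on $\Sigma$ that is bounded below has a minimizing sequence along which $\liminf LF\ge0$. In particular, $s$ is then unbounded above.

## 3. Curvature estimates

Set $c_m=1/(8\sqrt m)$.

**Lemma 5.** *Let $1\le p<\infty$, and suppose $|A|\le c_m/\ell$ on $B=B(x,\ell+\ell^2)$. Then*
$$|A|^p(x)\le C\ell^{-m}\int_B|A|^p,\qquad C=C(m,p).$$
*If also $|V|^2\ge\frac34$ on $B$, then $\ell^{-m}$ may be replaced by $\ell^{-m-1}$.*

*Proof.* Let $B_0=B(x,\ell)$. The maps $X_t=X\circ\varphi_{-t}+tT$, $-\ell^2\le t\le0$, solve $\partial_tX_t=H$ on $B_0$, and $\varphi_{-t}(B_0)\subset B$.

Geodesics in $B_0$ have ambient curvature at most $c_m/\ell$, so $|X-X(x)|\ge3\ell/4$ on $\partial B_0$. Under $X_t$ each point moves at most $\ell/8$. Thus $X_t(\partial B_0)$ avoids the Euclidean ball of radius $\ell/2$ about $X(x)$. By Bishop's inequality and $\partial_td\mu_t=-|H|^2d\mu_t$, we have $\mu_t(B_0)\le C\ell^m$.

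Rescale this flow parabolically so that $\ell=1$. By (4), $w=e^{-t}|A_t|$ satisfies $(\partial_t-\Delta)w\le0$ weakly. Let $\Psi$ be the $m$-dimensional backward heat kernel centred at $(X(x),0)$. Huisken's identity [Hu] gives $(\frac d{dt}+\Delta-|H|^2)\Psi\le0$.

Let $\eta$ be an ambient cutoff that equals $1$ near $(X(x),0)$ and is supported in $\{|X-X(x)|<\frac12,\ t>-1\}$. Since $|H|\le1$, we have $(\frac d{dt}+\Delta-|H|^2)(\eta\Psi)\le C$. Hence
$$\frac d{dt}\int_{B_0}w\eta\Psi\,d\mu_t\le C\int_{B_0}w\,d\mu_t.$$
Integrate in time, apply Hölder's inequality and undo the scaling. This gives
$$|A|^p(x)\le C\ell^{-m-2}\int_0^{\ell^2}\!\!\int_{\varphi_t(B_0)}|A|^p\,d\mu\,dt,$$
which proves the first assertion.

If $|V|^2\ge\frac34$ on $B$, then $s$ increases at rate at least $\frac34$ along the flow lines involved, while $\operatorname{osc}_{B_0}s\le2\ell$. So a given point belongs to $\varphi_t(B_0)$ only for $t$ in an interval of length $8\ell/3$. Fubini's theorem gives the second assertion. ∎

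**Lemma 6.** *If $m\le p<\infty$ and $\int_{B(x,1)}|A|^p\to0$ at infinity, then $|A|\to0$ at infinity.*

*Proof.* Suppose $x_j\to\infty$ and $|A|(x_j)\ge\eta$, where $0<\eta\le1$. Let $z_j$ maximize $(1-d(x_j,\cdot))|A|$ on $B(x_j,1)$, and put $Q_j=|A|(z_j)$. Then
$$Q_j\ge\eta,\qquad |A|\le2Q_j\ \text{ on }\ B\big(z_j,\eta/(2Q_j)\big)\subset B(x_j,1). \tag{6}$$
Lemma 5 with $\ell=c_m\eta/(4Q_j)$ gives $\int_{B(x_j,1)}|A|^p\ge c\eta^mQ_j^{p-m}\ge c\eta^p$, a contradiction. ∎

For $p<m+1$, hypothesis (1) allows the curvature integral to be large, so selecting a single point is not enough. The next proof selects points at many heights.

**Proposition 7.** *Let $m-1\le p<\infty$. There are $\delta(m)>0$ and $\varepsilon_0(m,p)>0$ with the following property. If $D\ge200m$, $|A|\le\delta$ on $B(x,D)$, and $|A|^2(x)\ge100/D$, then*
$$\int_{B(x,D)}|A|^p\ge\varepsilon_0D^{(m+1-p)/2}.$$

*Proof.* Take $\delta\le\min\{\frac1{10},\frac1{2m}\}$, so that $|V|^2\ge\frac34$ on $B(x,D)$. Normalize $s(x)=0$ and set $\tau=D/100$. The function $v=|A|^{-2}$ takes values in $(0,\infty]$, and $v(x)\le\tau$. Where $v$ is finite, (4) gives
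$$Lv\le3+\tfrac32\delta^2|\nabla v|^2 .$$

Let $h=(d(x,\cdot)^2+4m^2)^{1/2}$. On $B(x,D)$ we have $\operatorname{Ric}\ge-(m-1)\delta^2$. Laplacian comparison gives $\Delta h\le1$, and hence $Lh\le2$, in the upper barrier sense.

The function $\Phi=v+h-6s$ has no finite local minimum in the interior of $B(x,D)$. At such a point, replace $h$ by a smooth upper barrier with $Lh\le2.1$. Then $|\nabla v|\le7$ there, and
$$0\le L\Phi\le3+\tfrac32\cdot49\,\delta^2+2.1-6<0,$$
which is impossible.

For $\sigma\in[0,\tau]$ define
$$M(\sigma)=\min\{\Phi(z):z\in B(x,D),\ s(z)\le\sigma\},$$
and let $z_\sigma$ be a minimizer. The function $M$ is nonincreasing, and $-6\tau\le M\le\Phi(x)\le2\tau$. So $v+h\le8\tau$ at $z_\sigma$, and $z_\sigma$ is interior to $B(x,D)$. By the previous paragraph, $s(z_\sigma)=\sigma$.

Call $\sigma\in[0,\tau/2]$ *good* if
$$M(\sigma')\ge M(\sigma)-160(\sigma'-\sigma)\quad\text{for all }\sigma'\in[\sigma,\tau].$$
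By the Vitali covering lemma, the other points of $[0,\tau/2]$ have outer measure at most $5\cdot8\tau/160=\tau/4$. So the good points have outer measure at least $\tau/4$.

Let $\sigma$ be good, and let $d(z,z_\sigma)\le\tau/2$. Then $z\in B(x,D)$ and $s(z)\le\tau$, so
$$\Phi(z)\ge M(\max\{\sigma,s(z)\})\ge\Phi(z_\sigma)-160\,d(z,z_\sigma).$$
Therefore $v(z)\ge v(z_\sigma)-167\,d(z,z_\sigma)$.

Put $\ell_\sigma^2=c_0v(z_\sigma)$ with $c_0=\min\{1/668,\,c_m^2/2\}$, and require also $\delta^2\le c_0$. Then $1\le\ell_\sigma^2\le\tau/4$. On $B(z_\sigma,2\ell_\sigma^2)$ we have $v\ge v(z_\sigma)/2$, and hence $|A|\le c_m/\ell_\sigma$. The second part of Lemma 5 and the inequality $p\ge m-1$ give
$$\int_{B(z_\sigma,2\ell_\sigma^2)}|A|^p\ge c\,\ell_\sigma^{m+1-p}\ge c\,\ell_\sigma^2\,\tau^{(m-1-p)/2}.$$

On this ball $s$ takes values in $[\sigma-2\ell_\sigma^2,\sigma+2\ell_\sigma^2]$. These intervals cover the good points, so they have a disjoint subfamily of total length at least $\tau/20$. The corresponding balls are disjoint, and summing over them proves the proposition. ∎

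## 4. Vanishing of the flux

The next result needs no rate of convergence and no volume bound.

**Proposition 8.** *Let $\Sigma$ be a complete translator, and let $\mathcal P$ be a finite set of linear $m$-planes containing $T$. If $u=\operatorname{dist}(G,\mathcal P)\to0$ at infinity, then $H\equiv0$.*

*Proof.* Choose a compact smooth domain $\Omega$ such that $u<\theta$ and $|V|^2\ge\frac12$ on $U=\overline{\Sigma\setminus\Omega}$. For $R\ge2$ let $g(s)=(1+e^{-s/R})^{-1}$. Then
$$0<g'=\frac{g(1-g)}R\le\frac gR,\qquad |g''|\le \frac{g'}R .$$

*An integral bound.* Fix a smooth $\zeta:\Sigma\to[0,1]$ that vanishes near $\Omega$ and equals $1$ outside a compact set. For $\eta>0$ let $\chi$ be smooth and convex, with $\chi=0$ on $[0,\eta]$, $0\le\chi'\le1$ and $\chi(t)\ge t-2\eta$.

The function $w=\zeta\chi(u)$ is smooth, nonnegative and compactly supported. By (5), $Lw\ge0$ outside $\operatorname{supp}\nabla\zeta$. On that fixed compact set $Lw\ge-C$, independently of $\eta$. Integrating by parts with (2),
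$$-C\le\int g\,Lw=\int w\big[(g''-g')|V|^2+(g'-g)|H|^2\big]\le-\frac14\int wg'.$$
Letting $\eta\to0$ gives $\int_Uug'\le C$, uniformly in $R$. Since $u\to0$ at infinity and $g'\le1/R$, it follows that
$$\int_Uu^2g'\to0\qquad\text{as }R\to\infty. \tag{7}$$

*A comparison field.* On each component of $U$, the plane $P\in\mathcal P$ nearest to $G$ is constant, and projection to $P$ is a local diffeomorphism. Choose orthonormal coordinates $s,y_2,\dots,y_m$ on $P$. They orient the component. Define a vector field $W$ on it by
$$\iota_Wd\mu=dy_2\wedge\dots\wedge dy_m.$$
This form is exact. Hence $\operatorname{div}W=0$, and $W$ has zero flux through each component of $\partial\Omega$. In these coordinates the metric is $\delta_{ij}+O(u^2)$, so both $V$ and $W$ equal $\partial_s+O(u^2)$. Thus $|V-W|\le Cu^2$.

Let $\nu$ be the outer conormal of $\Omega$. For every compactly supported Lipschitz function $\phi$,
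$$\int_\Sigma\phi|H|^2=-\int_\Omega\langle\nabla\phi,V\rangle+\int_{\partial\Omega}\phi\langle W,\nu\rangle-\int_U\langle\nabla\phi,V-W\rangle. \tag{8}$$

Let $\phi_R=4g(1-g)=4Rg'$. Apply (8) to $\phi_R\xi_j$, where $\xi_j\uparrow1$ are compactly supported cutoffs with $|\nabla\xi_j|\le1/j$. Since $\int_Uu^2\phi_R<\infty$ and $|\nabla\phi_R|\le4g'$, we may let $j\to\infty$. So (8) holds for $\phi=\phi_R$.

As $R\to\infty$, $\phi_R\to1$ in $C^1_{\rm loc}$. The first term on the right of (8) tends to zero. The second tends to the flux of $W$, which is zero. The third tends to zero by (7). Fatou's lemma gives $\int|H|^2=0$. ∎

## 5. Proof of Theorem 1

If $\rho$ is intrinsic, translate so that its base point maps to the origin. In both cases $\rho$ is proper and $1$-Lipschitz, and $|X|\le\rho$.

**Step 0: pointwise bounds on annuli.** There are $\kappa>0$, radii $r_k\to\infty$ and positive numbers $\varepsilon_k\to0$ such that
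$$|A|\le\varepsilon_kr_k^{-1/2}\quad\text{on }\{|\rho-r_k|\le\kappa r_k\}. \tag{9}$$

For $p=\infty$ this is (1). For $p<\infty$, let $R_k$ realize (1), and put $r_k=(1+\lambda)R_k/2$ and $D_k=(\lambda-1)R_k/6$. For large $k$, Proposition 7 gives $|A|^2<100/D_k$ on $\{|\rho-r_k|\le2D_k\}$. The second part of Lemma 5, with $\ell=c_m\sqrt{D_k}/10$, then gives (9) on $\{|\rho-r_k|\le D_k\}$.

**Step 1: decay outside a cone.** Fix a nonempty compact set $K$ outside which $|A|\le\frac1{15}$ and $|V|^2\ge\frac34$. Put
$$f=s+\tfrac12\sqrt{1+|X|^2},\qquad Z=e^{-f/9}.$$
We claim that
$$|A|\le CZ\quad\text{on }\Sigma. \tag{10}$$

The ambient function $f$ is convex, with $D_Tf\ge\frac12$ and $|Df|\le\frac32$. So $Lf\ge\frac12$ and $LZ\le-Z/36$.

On the compact set $\{\rho\le r_k\}$ let $\psi=\varepsilon_kr_k^{-1/2}(2-s/r_k)$. It lies between $\varepsilon_kr_k^{-1/2}$ and $3\varepsilon_kr_k^{-1/2}$. For large $k$,
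$$L\psi=-\varepsilon_kr_k^{-3/2}\le-6\psi^3.$$

Let $t$ be the maximum of $(|A|-\psi)/Z$ on this set, and suppose $t>0$. By (9), it is attained where $\rho<r_k$. At that point $|A|=\psi+tZ$, and (4) gives
$$6\psi^3+\frac{tZ}{36}\le-L|A|\le\frac32(\psi+tZ)^3\le6\psi^3+6|A|^2\,tZ .$$
So $|A|^2\ge1/216$ there, and the point lies in $K$. Thus $t\le\max_K(|A|/Z)$, independently of $k$. Letting $k\to\infty$ proves (10).

**Step 2: the upper part of $\Sigma$ lies near finitely many planes.** Fix a large $a>\max\{0,\max_Ks\}$, and let $\Gamma=\{s=a\}$. This is a nonempty regular level set.

First, $\Gamma$ has finitely many components. Suppose that no flow line of $V$ through some component $\Gamma'$ meets $K$. The set $\bigcup_{t\in\mathbb R}\varphi_t(\Gamma')$ is open, since $V$ is transverse to $\Gamma'$. It is also closed: $s$ increases at rate at least $\frac34$ along its flow lines, so a convergent sequence in it has bounded flow times. It is therefore all of $\Sigma$, which contradicts $K\ne\emptyset$.

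So every component of $\Gamma$ is joined to $K$ by a flow line, of length at most $\frac43(a-\min_Ks)$. All the components thus meet one compact set. As they form a locally finite family, there are finitely many of them, say $\Gamma_1,\dots,\Gamma_q$.

The flow of $V/|V|^2$ identifies the components $E_i$ of $\{s\ge a\}$ with $\Gamma_i\times[a,\infty)$. Each level $\Gamma_i(\sigma)=E_i\cap\{s=\sigma\}$ is complete and connected. By (2) and (10), its unit speed geodesics satisfy
$$|y''|\le|A|/|V|\le Ce^{-\sigma/9-|y|/18}.$$
If $a$ is large, then $(|y|^2)''\ge1$ along all these geodesics. So $|y|^2$ attains a minimum on $\Gamma_i(\sigma)$. Along any geodesic from the minimum point,
$$|y(t)|\ge t/\sqrt2. \tag{11}$$
Integrating (10) along these geodesics shows that $G(\Gamma_i(\sigma))$ has diameter at most $Ce^{-\sigma/9}$.

Along forward flow lines of $V$ in $E_i$ we have $\frac{d}{dt}f\ge\frac14$. By (10), $G$ converges along each of them. By the diameter bound, all these limits equal one plane $P_i$, and
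$$\operatorname{dist}(G,P_i)\le CZ\quad\text{on }E_i.$$
Since $T^\perp\to0$ at infinity, $T\in P_i$.

The component of $X$ orthogonal to $P_i$ has differential bounded by $CZ$ on $E_i$. Integrate first along geodesics of $\Gamma_i$, using (11), and then along flow lines. This shows that the component is bounded on $E_i$. Writing $\mathcal P=\{P_1,\dots,P_q\}$ and $S=\bigcup_iP_i\subset\mathbb R^N$, we obtain
$$\operatorname{dist}(X,S)\le C\quad\text{on }\{s\ge a\}. \tag{12}$$

**Step 3: confinement.** We claim that
$$\operatorname{dist}(X,S)\le C\sqrt{1+|s|}\quad\text{on }\Sigma. \tag{13}$$

Take a point of $\Sigma$ with coordinates $(s_1,y_1)$, where $s_1<a$. On $\{s\le a\}$ the function
$$F=|y-y_1|^2-(2m+1)(s-s_1)$$
is bounded below and satisfies $LF\le-1$.

Suppose that $\inf_{\{s\le a\}}F<\inf_\Gamma F$. Truncate $F$ smoothly from above at a level between these two numbers, and extend it by a constant to $\Sigma$. The resulting function contradicts the Omori–Yau principle.

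So $\inf_\Gamma F\le F(s_1,y_1)=0$. That is,
$$\inf_\Gamma|y-y_1|^2\le(2m+1)(a-s_1).$$
Since $S$ is invariant under translation along $T$, (13) follows from (12).

**Step 4: the Gauss map on the annuli.** Let $u=\operatorname{dist}(G,\mathcal P)$. We claim that
$$\max_{\{\rho=r_k\}}u\to0. \tag{14}$$

Take points $x_k$ with $\rho(x_k)=r_k$, and pass to a subsequence along which $G(x_k)\to P$. Let $\Lambda_k=\min\{\varepsilon_k^{-1/2},r_k^{1/4}\}$. Translate $X(x_k)$ to the origin and rescale $B(x_k,\Lambda_k\sqrt{r_k})$ to have radius one.

By (9), the rescaled curvature tends to zero. Following geodesics from $x_k$, we see that every point of the unit disc of $P$ is a limit of points of the rescaled balls. By (13), these balls lie within $C/\Lambda_k\to0$ of the rescaled set $S$.

After passing to a further subsequence, each rescaled $P_i$ either escapes to infinity or converges to an affine plane parallel to $P_i$. The finitely many limit planes cover the unit disc of $P$. Hence $P\in\mathcal P$, which proves (14).

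**Step 5: the Gauss map between the annuli.** Fix $0<\eta<\theta/2$, with $\theta$ as in (5). Choose $k$ so large that

- $u<\eta$ on $\{\rho=r_j\}$ for all $j\ge k$;
- $|A|\le\theta/6$ and $|V|^2\ge\frac34$ on $\{\rho\ge r_k\}$.

Suppose that $e^{s/2}(u-\eta)$ has a positive maximum $t$ on $\{r_k\le\rho\le r_j\}$. It is attained at an interior point $z$, where $b=\eta+te^{-s/2}$ touches $u$ from above.

The pointwise Lipschitz constant of $u$ is at most $|A|$. So at $z$,
$$\tfrac12(u-\eta)|V|=|\nabla b|\le|A|.$$
This forces $0<u(z)<\theta$, and (5) applies at $z$. It gives
$$0\le Lu\le Lb=te^{-s/2}\Big(\frac{|V|^2}4-\frac12\Big)<0,$$
a contradiction. Letting $j\to\infty$, we get $u\le\eta$ on $\{\rho\ge r_k\}$. Thus $u\to0$ at infinity.

**Conclusion.** By Proposition 8, $H\equiv0$. Hence $V=T$ and $X\circ\varphi_t=X+tT$. So $|A|$ is constant along flow lines, and these leave every compact set. Since $|A|\to0$ at infinity, $A\equiv0$. By completeness, $\Sigma$ is a plane. ∎

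## 6. Proofs of the corollaries

*Proof of Corollary 2.* Lemma 6 gives $|A|\to0$ at infinity. The norms in (1) tend to zero, and the exponent of $R$ is nonpositive because $p\le m+1$. So Theorem 1 applies. ∎

*Proof of Corollary 3.* (a) Intrinsic unit balls lie in extrinsic ones, so Lemma 6 gives $|A|\to0$. Apply Theorem 1 with $m=p=2$ and $\lambda=8$.

(b) We first show that $|A|\to0$. If not, choose $z_j$ as in (6) and dilate by $Q_j$ about $X(z_j)$. The resulting surfaces are translators with bounded velocities $T/Q_j$, and they have bounded curvature on balls of fixed radius.

By elliptic estimates, a subsequence converges smoothly near the centres. The limit has $T^\perp=0$ and $H=0$, and $|A|=1$ at the centre. But $T^\perp=0$ gives $A(T,\cdot)=0$. On a surface, this and $H=0$ force $A=0$, a contradiction.

Outside a compact set, take an orthonormal frame with $e_1=V/|V|$. Then
$$A(e_1,\cdot)=-\nabla^\perp H/|V|,\qquad A(e_2,e_2)=H-A(e_1,e_1).$$
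By (3), $H$ solves a linear elliptic system. Its coefficients are uniformly smooth in graphical charts of a fixed size, because $A$ is bounded. Hence, outside a compact set,
$$|A|(x)\le C\big(|H|+|\nabla^\perp H|\big)(x)\le C\|H\|_{L^p(B(x,1))}.$$
Unit balls have uniformly bounded volume. So by Fubini's theorem (or directly if $p=\infty$), (1) holds for $A$ with $\lambda^{1/3}$ in place of $\lambda$. Theorem 1 applies.

(c) By (2), $|H|$ is Lipschitz. Balls of any fixed small radius have volume bounded below, because $A$ is bounded. So $H\in L^p$ implies $H\to0$ at infinity. Also $H\in L^3$, since $|H|\le1$. Apply (b) with exponent $3$. ∎

## 7. Proof of Theorem 4

Write $r=|X|$. Choose $0<\Lambda<\frac12$ such that $|A|^2\le\Lambda/r$ for large $r$. By (4), $(L+\Lambda/r)|H|\ge0$ there. We construct two strict supersolutions of $L+\Lambda/r$.

*First supersolution.* Fix $a\in(\frac12,1-\Lambda)$. Put $w=r+s$, $F=a\log r+w/2$ and $\beta=e^{-F}$. From $Lr=(m-|\nabla r|^2+s)/r$ we get
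$$Lw\ge\frac{m-1+w}r,\qquad L\log r\ge\frac{w-r}{r^2}.$$
Also
$$|\nabla F|^2\le|DF|^2=\frac{a^2}{r^2}+\frac{aw}{r^2}+\frac w{2r}.$$
Since $m\ge3$, for large $r$ we obtain
$$\frac{L\beta}\beta=|\nabla F|^2-LF\le\frac{a^2}{r^2}-\Big(\frac{m-1}2-a\Big)\frac1r<-\frac\Lambda r .$$

*Second supersolution.* Fix $\alpha\in(\Lambda,\frac12)$, and choose $b>0$ with $\alpha-1/b>\Lambda$. Put $q=\sqrt{s^2+b^2}$ and $\gamma=(q-s)^\alpha$. As a function of $s$, it satisfies $\gamma'=-\alpha\gamma/q$ and $\gamma''\le\gamma/q^2$. Since $b\le q\le\sqrt{r^2+b^2}$, for large $r$ we obtain
$$\frac{L\gamma}\gamma\le-\frac{\alpha-1/b}q<-\frac\Lambda r.$$
Moreover $\gamma\ge(b^2/(2q))^\alpha\ge cr^{-\alpha}$, while $|H|\le Cr^{-1/2}$. So $|H|/\gamma\to0$ at infinity.

*Decay of $H$.* Fix a large $r_0$, and choose $C$ with $|H|\le C\beta$ on the compact set $\{r=r_0\}$. If $(|H|-C\beta)/\gamma$ were positive somewhere in $\{r\ge r_0\}$, it would have a positive interior maximum $t$. At that point
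$$L|H|\le CL\beta+tL\gamma<-\frac\Lambda r|H|,$$
a contradiction. Hence $|H|\le C\beta\le Cr^{-a}$ for $r\ge r_0$.

*Decay of $A$.* At a point $x$ with $r=r(x)$ large, consider the local mean curvature flow from the proof of Lemma 5, with $\ell=c\sqrt r$ and $c$ small. After rescaling by $1/\ell$, it has bounded curvature on a parabolic neighbourhood of fixed size. The standard interior estimates then bound all derivatives of the curvature on a smaller neighbourhood (see [E, Chapter 3], and [AB] for the evolution equations in higher codimension).

Along this flow $H$ solves the linear parabolic system $(\nabla_t-\Delta)H=\sum\langle H,A_{ij}\rangle A_{ij}$. Interior Schauder estimates give
$$|\nabla^2H|(x)\le C\ell^{-2}\sup_{B(x,\ell+\ell^2)}|H|\le Cr^{-1-a}.$$
Since also $|H||A|^2\le Cr^{-1-a}$, (3) yields $|\nabla_VA|\le Cr^{-1-a}$.

Follow the flow of $\pm V$ from $x$, with the sign chosen so that $|s|$ increases. While $|V|^2\ge\frac12$ along this line,
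$$r(t)\ge\max\{r(x)-t,\ t/2\}\ge\frac{r(x)+t}8.$$
For large $r(x)$ this therefore holds for all $t\ge0$. Since $|A|\to0$ along the line,
$$|A|(x)\le C\int_0^\infty(r(x)+t)^{-1-a}\,dt\le Cr(x)^{-a}.$$
As $a>\frac12$, hypothesis (1) holds with $p=\infty$. By Theorem 1, $\Sigma$ is a plane. ∎
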